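# A short proof of the nonlinear Lyapunov criterion for uniform convergence to quasi-stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champagnat and Villemonais proved that a nonlinear Lyapunov inequality forces an irreducible absorbed Markov chain, conditioned on survival, to converge exponentially fast to a unique quasi-stationary distribution, uniformly in the initial law. We give a short, self-contained proof with an explicit rate. The known proof compares survival probabilities at all times, using exponential moments of hitting times, and then invokes a general convergence theorem. We need that comparison only on average, and in that form it follows from the inequality of arithmetic and geometric means.

## 1. The theorem

Let $E$ be countable, and let $X$ be a non-explosive continuous-time Markov chain on $E\cup\{\partial\}$, with $\partial$ absorbing. Its jump rates are $q(x,y)$, and $q(x)=\sum_{y\ne x}q(x,y)<\infty$. The absorption rates $q(x,\partial)$ may be unbounded. For $x,y\in E$ put $P_t(x,y)=\mathbb P_x(X_t=y)$. We assume irreducibility: $P_1(x,y)>0$ for all $x,y\in E$.

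Functions on $E$ are extended by $0$ at $\partial$. For bounded $f$, set
$$Lf(x)=\sum_{y\in E\cup\{\partial\},\ y\neq x}q(x,y)\,[f(y)-f(x)].$$
In particular, $L\mathbf 1_E(x)=-q(x,\partial)\le0$. The survival probabilities and the conditioned laws are
$$h_t(x)=P_t(x,E)\ge e^{-q(x)t},\qquad \pi_t^x=\frac{P_t(x,\cdot)}{h_t(x)},\qquad \Phi_t\mu=\frac{\mu P_t}{\mu(h_t)} .$$
Thus $\Phi_t\mu$ is the law of $X_t$ given survival to time $t$, when $X_0$ has law $\mu$. A *quasi-stationary distribution* is a probability measure on $E$ fixed by every $\Phi_t$. We write $\|\nu\|_{TV}=\sum_y|\nu(y)|$.

**Theorem** ([1, Theorem 2.1]). *Let $V:E\to[0,\infty)$ be bounded, with $LV$ bounded above, and let $W:E\to\mathbb R$ have finite sublevel sets. Suppose that, for some $A,B>0$ and all probability measures $\mu$ on $E$,*
$$\mu(LV)-\mu(V)\,\mu(L\mathbf 1_E)\le A-B\,\mu(W).\tag{1}$$
*Then there is a unique quasi-stationary distribution $\alpha$, and there are $C,\gamma>0$ such that*
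$$\|\Phi_t\mu-\alpha\|_{TV}\le Ce^{-\gamma t}$$
*for all $t\ge0$ and all probability measures $\mu$ on $E$.*

Non-explosion and extension by zero are the conventions used in the proof of [1, Proposition 2.2]. We use (1) only for measures that integrate $LV$ and $L\mathbf 1_E$, so its left side is always well defined.

## 2. Previous work and what is new

The simplest earlier proof that I know is that of [1]. It verifies the following two conditions for some state $o$ and constants $t_0,c_1,c_2>0$:
$$\text{(A1)}\quad \inf_x\pi^x_{t_0}(o)\ge c_1,\qquad\qquad \text{(A2)}\quad h_t(o)\ge c_2\sup_x h_t(x)\quad\text{for all }t\ge 0.$$
It has five parts.

1. Differentiate $\pi_t^x(V)$ to find a time at which $\pi_t^x(W)$ is controlled, and deduce (A1).
2. Apply Dynkin's formula again, up to the hitting time of $K\cup\{\partial\}$ for a large finite set $K$. Iterate the Markov property to bound an exponential moment of that time.
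3. Prove a Harnack inequality $\max_K h_t\le C\min_K h_t$, uniformly in $t$.
4. Combine parts 2 and 3 through the strong Markov property to obtain (A2).
5. Invoke [2, Theorem 2.1], by which (A1) and (A2) imply the conclusion. The proof of that theorem contracts a time-inhomogeneous Markov semigroup, extends the estimate to general initial laws, and obtains $\alpha$ by completeness.

The scheme of parts 2–5 goes back to Martínez, San Martín and Villemonais [3]. The later two-function Lyapunov criterion of [4] follows it too. There are also general Harris-type theorems [5, 6] and quasi-compactness criteria [7]. They cover much more general processes, but using them here would move the work into the cited theorem.

**What is new.** The proof below keeps the idea of part 1, removes parts 2–4, and does not use the theorem in part 5. It never establishes (A2). A single estimate, (5), shows that one number $r_t$ controls both survival and mixing in a time step. If $r_t$ is small, the largest survival probability drops sharply. If $r_t$ is not small, the conditioned laws gain a definite proportion of their missing common mass. Survival probabilities cannot drop too fast, so $r_t$ cannot be small on average. This also gives the explicit bound (2).

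**What is borrowed.** Step 1 is the computation of [1], proved again here. Choosing a finite set according to the survival rate of a single state is an idea from [3] and [1]. Step 3 is the classical common-mass argument of Markov and Doeblin, applied to the weights used in [2, 3]. Products of time-dependent Doeblin constants appear in [8, 9]. The new ingredient is Step 2, in particular the averaged bound (6).

## 3. Proof

The function $W$ is bounded below, and (1) is unchanged if $(W,A)$ is replaced by $(W+c,A+Bc)$. So we may assume $W\ge0$. Fix any state $o\in E$ and put
$$p=P_2(o,o)\in(0,1],\qquad M=\frac{A+\|V\|_\infty}{B},\qquad K=\{W\le 3M/p\},$$
$$\kappa=\inf\{P_u(y,z):\ y,z\in K,\ 1\le u\le2\}.$$
The set $K$ is finite, and Step 1 will show that it is not empty. We have $\kappa>0$, because $P_u(y,z)\ge P_1(y,z)e^{-q(z)}$ for $1\le u\le2$. We shall prove that
$$\|\Phi_t\mu-\alpha\|_{TV}\le 2\exp\Big(-\frac{\kappa p}{4}\Big\lfloor \frac t2\Big\rfloor\Big),\tag{2}$$
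so that one can take $C=3$ and $\gamma=\kappa p/8$.

### Step 1. At some time in $[0,1]$, most survivors are in $K$

Fix $x\in E$, and let $f$ be $V$ or $\mathbf 1_E$. Take finite sets $E_n\uparrow E$ containing $x$, and let $T_n$ be the exit time from $E_n\cup\{\partial\}$. The chain stopped at $T_n$ has bounded rates, so Dynkin's formula gives
$$\mathbb E_xf(X_{t\wedge T_n})=f(x)+\mathbb E_x\int_0^{t\wedge T_n}Lf(X_u)\,du .$$
By non-explosion, $T_n\uparrow\infty$. Use bounded convergence on the left, and monotone convergence for $(Lf)^+$ and $(Lf)^-$ on the right. Since $f$ and $(Lf)^+$ are bounded, all three limits are finite. Hence
$$P_tf(x)=f(x)+\int_0^tP_uLf(x)\,du,\qquad \int_0^tP_u|Lf|(x)\,du<\infty .$$

It follows that $v(t)=P_tV(x)/h_t(x)$ is absolutely continuous on $[0,1]$. By the quotient rule and (1), for almost every $t$,
$$v'(t)=\pi_t^x(LV)-\pi_t^x(V)\,\pi_t^x(L\mathbf 1_E)\le A-B\,\pi_t^x(W).\tag{3}$$
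Since $0\le v\le\|V\|_\infty$, integration gives $\int_0^1\pi^x_t(W)\,dt\le M$. So there is $s=s(x)\in[0,1]$ with $\pi_s^x(W)\le M$. Markov's inequality gives $\pi_s^x(E\setminus K)\le p/3$, and thus $\pi_s^x(K)\ge2/3$. Therefore
$$P_s(x,E\setminus K)\le\frac p2\,P_s(x,K).\tag{4}$$

### Step 2. One estimate, used twice

For $t\ge0$, let $z_t$ maximize $h_t$ over $K$, and put
$$H_t=\sup_{y\in E}h_t(y),\qquad r_t=\frac{h_t(z_t)}{H_t}\in(0,1].$$
Then $h_t\le r_tH_t$ on $K$, and $h_t\le H_t$ elsewhere. Survival probabilities do not increase with time. So for every $x$, with $s=s(x)$, inequality (4) yields
$$h_{t+2}(x)\le h_{t+s}(x)=P_sh_t(x)\le P_s(x,K)\,\Big(r_t+\frac p2\Big)H_t.\tag{5}$$

*First, bound $P_s(x,K)$ by $1$.* This gives $H_{t+2}\le(r_t+p/2)H_t$. On the other hand, $H_0=1$ and $H_{2n}\ge P_{2n}(o,o)\ge p^n$. By the inequality of arithmetic and geometric means, for $n\ge1$,
$$p\le H_{2n}^{1/n}\le\prod_{j=0}^{n-1}\Big(r_{2j}+\frac p2\Big)^{1/n}\le\frac1n\sum_{j=0}^{n-1}r_{2j}+\frac p2 .$$
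That is,
$$\sum_{j=0}^{n-1}r_{2j}\ge\frac{np}2.\tag{6}$$

*Second, bound $P_s(x,K)$ by $P_2(x,z_t)/\kappa$.* This is valid because
$$P_2(x,z_t)\ge\sum_{y\in K}P_s(x,y)P_{2-s}(y,z_t)\ge\kappa P_s(x,K).$$
Since $r_t+p/2\le2$ and $H_t=h_t(z_t)/r_t$, estimate (5) now gives
$$\frac{P_2(x,z_t)\,h_t(z_t)}{h_{t+2}(x)}\ge\frac{\kappa r_t}2\qquad\text{for all }x\in E.\tag{7}$$

### Step 3. The common part of the conditioned laws increases to $\alpha$

Define a measure $\beta_t$ on $E$ by $\beta_t(y)=\inf_x\pi_t^x(y)$. By the semigroup property, for every initial law $\mu$ and all $u,t\ge0$,
$$\Phi_{u+t}\mu=\sum_{y\in E}\frac{(\mu P_u)(y)\,h_t(y)}{\mu(h_{u+t})}\;\pi_t^y,\tag{8}$$
and the weights sum to $1$.

Take $u=2$, and let $\mu$ be the point mass at $x$. Subtract $\beta_t$ from both sides of (8). Every measure $\pi_t^y-\beta_t$ is nonnegative, so we may keep only the term $y=z_t$, whose weight is bounded below by (7). Taking the infimum over $x$, we get
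$$\beta_{t+2}-\beta_t\ \ge\ \frac{\kappa r_t}2\,\big(\pi_t^{z_t}-\beta_t\big)\ \ge\ 0 .$$
Taking total masses gives $1-\beta_{t+2}(E)\le(1-\kappa r_t/2)\,(1-\beta_t(E))$. Hence, by (6),
$$1-\beta_{2n}(E)\le\exp\Big(-\frac\kappa2\sum_{j=0}^{n-1}r_{2j}\Big)\le e^{-\kappa pn/4}.$$
So the measures $\beta_{2n}$ increase to a probability measure $\alpha$.

Given $t\ge0$ and $\mu$, let $n=\lfloor t/2\rfloor$. By (8), $\Phi_t\mu$ is a mixture of the laws $\pi_{2n}^y$, so it dominates $\beta_{2n}$. So does $\alpha$. Therefore
$$\|\Phi_t\mu-\alpha\|_{TV}\le2\,(1-\beta_{2n}(E))\le2e^{-\kappa pn/4},$$
which is (2).

Finally, each $\Phi_u$ is continuous in total variation, because $\mu P_u$ and $\mu(h_u)>0$ depend continuously on $\mu$. Letting $t\to\infty$ in $\Phi_u\Phi_t\mu=\Phi_{u+t}\mu$ gives $\Phi_u\alpha=\alpha$, so $\alpha$ is quasi-stationary. Any quasi-stationary distribution $\alpha'$ satisfies $\alpha'=\Phi_t\alpha'\to\alpha$, so $\alpha'=\alpha$. ∎

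## 4. A by-product

Steps 2 and 3 use the Lyapunov inequality only through (4). They therefore also prove a criterion that does not mention the generator.

**Corollary.** *Let $X$ be an irreducible chain as in Section 1. Suppose there are times $s(x)\in[0,1]$ such that the family $\{\pi^x_{s(x)}:x\in E\}$ is tight. Then the conclusion of the Theorem holds.*

*Proof.* Fix $o\in E$ and let $p=P_2(o,o)$. By tightness, there is a finite set $K$ with $\pi^x_{s(x)}(E\setminus K)\le p/3$ for all $x$. This gives (4). Define $\kappa$ from this set $K$ as before, and apply Steps 2 and 3. ∎
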